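# Critical spaces and sharp thresholds for the dissipative generalized Constantin–Lax–Majda equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove small-data global existence for the periodic generalized Constantin–Lax–Majda equation with dissipation $\Lambda^\sigma$, for every $\sigma>0$ and every advection parameter $a$. The data lie in the critical space $B^{-\sigma}_{\infty,\infty}$ if $a=0$ or $\sigma<1$, in $BMO^{-1}$ if $\sigma=1$, and in a Sobolev multiplier space if $\sigma>1$. The solutions are analytic when $\sigma\ge1$. For $a=0$, and for $\sigma>1$, we also determine the exact ranges of well-posedness in the Wiener and pseudomeasure scales, endpoints included.

## 1. Results

On $\mathbb T=\mathbb R/2\pi\mathbb Z$ consider
$$\tilde\omega_t+au\tilde\omega_x=\tilde\omega H\tilde\omega-\nu\Lambda^\sigma\tilde\omega,\qquad u_x=H\tilde\omega .$$
Here $u$ has mean zero, and $H$, $\Lambda$ have symbols $-i\operatorname{sgn}k$, $|k|$. We rescale to $\nu=1$. The mean $\mu$ of $\tilde\omega$ is conserved, and $\omega=\tilde\omega-\mu$ solves
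$$\omega_t+\Lambda^\sigma\omega-\mu H\omega=\omega H\omega+a(\Lambda^{-1}\omega)\omega_x. \tag{1}$$
Data and solutions are real and have mean zero. A *solution* is classical for $t>0$ and tends to $\omega_0$ in distributions as $t\to0$.

Let $f_N=P_Nf$, $N=1,2,4,\dots$, be the Littlewood–Paley blocks, and put
$$\|f\|_{Y^r}=\sum_k|k|^r|\hat f(k)|,\qquad \|f\|_{PM^r}=\sup_k|k|^r|\hat f(k)|,\qquad \|f\|_{B^r_{p,q}}=\big\|N^r\|f_N\|_p\big\|_{\ell^q_N}.$$
Write $\mathcal C^r=B^r_{\infty,\infty}$. The spaces $Y^{-\sigma}$, $PM^{1-\sigma}$ and $\mathcal C^{-\sigma}$ are critical for the scaling.

### Previous results

Ambrose, Lushnikov, Siegel and Silantyev [2] proved global existence for small data in $Y^0$ when $\sigma\ge1$, and in $L^2$ when $\sigma>1$. The best rough-data results I know are due to Ambrose, Lopes Filho and Nussenzveig Lopes [1, Theorems 7, 8, 10, 13]. They treat small data in:

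- $Y^{-\sigma/2}$, when $a=0$ or $\sigma\ge1$;
- $PM^r$ with $(1-\sigma)/2<r\le0$, when $\sigma>1$.

They prove analyticity for $\sigma\geq 1$, and point out that all these spaces are subcritical.

Other results concern smoother data and particular values of $a$. Dong [5] treats $a=-1$ in critical Sobolev spaces. Chen [4] treats large $H^1\cap L^{|a|}$ data on the line for $a\le-1$ and $1/|a|\le\sigma\le2$.

### New results

Define
$$\|\omega_0\|_E=\begin{cases}\|\omega_0\|_{\mathcal C^{-\sigma}},& a=0\text{ or }\sigma<1,\\ \|\Lambda^{-1}\omega_0\|_{BMO},&a\ne0,\ \sigma=1,\\ \sup\big\{\|\psi\,\Lambda^{-(1+\sigma)/2}\omega_0\|_2:\ \|\psi\|_{H^{(\sigma-1)/2}}\le1\big\},&a\ne0,\ \sigma>1.\end{cases}$$
This norm has critical scaling if $a=0$ or $\sigma<2$. If $a\ne0$ and $\sigma>2$, then $E=H^{-(1+\sigma)/2}$.

Fix any $m\ge2+4/\sigma$, $\beta\in[0,1)$ and $R\ge0$. Set
$$\rho(t)=0\ \ (\sigma<1),\qquad \rho(t)=\beta t\ \ (\sigma=1),\qquad \rho(t)=\beta t+Rt^{1/\sigma}\ \ (\sigma>1).$$
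With $\langle x\rangle=1+|x|$, put
$$\|f\|_{\mathcal A}=\sup_{N,t}N^{-\sigma}\langle tN^\sigma\rangle^m\|f_N(t)\|_\infty .$$

**Theorem 1.** Let $a\in\mathbb R$ and $\sigma>0$. There are $\varepsilon,\eta,C>0$, independent of $\mu$, such that if $\|\omega_0\|_E\le\varepsilon$, then (1) has a global solution with
$$\|e^{\rho(t)\Lambda}\omega\|_{\mathcal A}\le C\|\omega_0\|_E. \tag{2}$$
In particular, for $\sigma\ge1$ it is analytic with radius at least $\rho(t)$. Moreover:

1. If $a=0$ or $\sigma>1$, it is the only solution with $\|\omega\|_{\mathcal X}\le\eta$, where $\mathcal X$ is defined in §3. The solution map is Lipschitz from $E$ to $\mathcal X$.
2. If $a\ne0$ and $\sigma<1$, it is the only solution with $\|\omega\|_{\mathcal A}\le\eta$.
3. If $a\ne0$, $\sigma=1$, and also $\omega_0\in B^r_{2,\infty}$ for some $r\in(-1,0)$, it is the only solution in $L^\infty_tB^r_{2,\infty}$ with $\|\omega\|_{\mathcal A}\le\eta$. Here $\varepsilon,\eta$ depend on $r$. The choice $r=-1/2$ covers $PM^0$ and $Y^{-1/2}$.

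The following table compares the admissible data. The inclusions are proved in §6.1.

| Case | Data in [1] | Contained in $E$ |
|---|---|---|
| $a=0$ | $Y^{-\sigma/2}$; $PM^r$ with $r>\frac{1-\sigma}2$, if $\sigma>1$ | $Y^{-\sigma}$, $PM^{1-\sigma}$ |
| $a\neq0$, $\sigma<1$ | none | $Y^{-\sigma}$, $PM^{1-\sigma}$ |
| $a\ne0$, $\sigma=1$ | $Y^{-1/2}$ | $Y^{-1}$, $PM^0$ |
| $a\ne0$, $\sigma>1$ | $Y^{-\sigma/2}$; $PM^r$ with $r>\frac{1-\sigma}2$ | $Y^{-\frac{1+\sigma}2}$; $B^{-\frac{1+\sigma}2}_{\infty,2}$; $PM^r$ with $r\ge1-\sigma$ and $r>-\frac\sigma2$ |

Call (1) *well-posed* in a space $Z$ if small data have global solutions, with a Lipschitz solution map into $L^\infty_tZ$. Call it *ill-posed* in $Z$ if, for $\mu=0$, one of the following occurs:

- there are arbitrarily small data with no solution on any time interval;
- there are trigonometric polynomials tending to $0$ in $Z$ whose smooth solutions do not tend to $0$ in $L^\infty(0,1;Z)$.

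**Theorem 2.** In the following cases, (1) is well-posed for the listed $r$ and ill-posed for every other real $r$.

| Case | $Y^r$ | $PM^r$ |
|---|---|---|
| $a=0$, $\sigma>0$ | $r\ge-\sigma$ | $r\ge1-\sigma$ |
| $a\ne0$, $\sigma>1$ | $r\ge-\frac{1+\sigma}2$ | $r\ge1-\sigma$ and $r>-\frac\sigma2$ |

In the first case (1) is also ill-posed in $\mathcal C^r$ for $r<-\sigma$. In the second it is also ill-posed in $B^{-(1+\sigma)/2}_{\infty,q}$ for $q>2$.

If $a\ne0$ and $\sigma=1$, then (1) is well-posed in $Y^r$ for $r\ge-1$ and ill-posed for $r<-1$. It is also well-posed in $PM^r$ for $r>0$, the case left open in [1, Remark 12].

Thus for $a\ne0$ the scaling exponent is unattainable in the Wiener scale when $\sigma>1$, and in the pseudomeasure scale when $\sigma\ge2$.

For $a\ne0$, I do not prove uniqueness for general $BMO^{-1}$ data at $\sigma=1$, nor ill-posedness below the critical spaces when $\sigma<1$.

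**Borrowed ideas.** The Carleson estimate in §4 adapts Koch–Tataru [7] to boxes moving with the flow. The multiplier spaces follow Maz'ya–Verbitsky [9] and Lemarié-Rieusset [8]. Freezing a drift along its flow is used in [11], and complex translation in [6]. The ill-posedness proofs use ideas of Montgomery-Smith [10] and Bourgain–Pavlović [3].

## 2. Preliminaries

The letters $K,L,M,N$ denote dyadic integers. Constants may depend on $a,\sigma,m,\beta,R$, and on $r$ where it occurs. Periodic functions are regarded as functions on $\mathbb R$, and convolutions are over $\mathbb R$.

Let $D=-i\partial_x$. Let $\chi$ be smooth, even, nonincreasing on $[0,\infty)$, equal to $1$ on $[-1,1]$, and supported in $[-2,2]$. Put $S_N=\chi(D/N)$, $P_N=S_N-S_{N/2}$ and $P_\pm=1_{\pm D>0}$. Set
$$\Phi_N(y)=N\langle Ny\rangle^{-10},\qquad \phi_N(y)=\frac{N}{\pi(1+N^2y^2)},\qquad [f]_N=\Phi_N*\sum_{N/8\le M\le8N}|f_M|.$$
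We have $\Phi_N*\Phi_N\lesssim\Phi_N$, and $\phi_N*\phi_K\lesssim\phi_K$ for $N\ge K$. If $p$ is homogeneous of degree $d$ on $\mathbb R\setminus0$, then $|p(D)f_N|\lesssim N^d\Phi_N*|f_N|$.

### The nonlinearity

Write the right side of (1) as $Q(\omega,\omega)$, with $Q$ symmetric and bilinear. Its symbol is
$$q(j,l)=-\frac i2(\operatorname{sgn}j+\operatorname{sgn}l)+\frac{ia}2\Big(\frac l{|j|}+\frac j{|l|}\Big).$$
The key cancellation is
$$q(j,l)=\frac{ia}2(j+l)\Big(\frac1{|j|}+\frac1{|l|}\Big)\qquad\text{when } jl<0. \tag{3}$$
Hence $q/(j+l)$ is smooth off the axes and homogeneous of degree $-1$, and $|q|\lesssim|j+l|/\min(|j|,|l|)$. If $a=0$, then $|q|\le1_{jl>0}$.

**Lemma 3.** Put $\Pi(f,g)=\sum_MQ(S_{M/16}f,g_M)$. Then
$$Q(f,g)=\partial_xF(f,g)+\Pi(f,g)+\Pi(g,f), \tag{4}$$
where $F=\sum_MF_M$ and
$$|F_M|\lesssim M^{-1}[f]_M[g]_M,\qquad P_NF_M=0\ \text{ if } M<N/32. \tag{5}$$
If $a=0$, then also $P_NF_M=0$ for $M>4N$. Moreover,
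$$2P_N\Pi(f,g)=a(S_N\Lambda^{-1}f)\,\partial_xg_N+\mathcal R_N,\qquad |\mathcal R_N|\lesssim[g]_N\sum_{L\le N}\|f_L\|_\infty. \tag{6}$$

*Proof.* Let $F_M$ be the bilinear multiplier $q/(i(j+l))$ applied to $f_M$ and $\sum_{M/8\le L\le8M}g_L$. After localization, this symbol is $M^{-1}$ times a fixed test function of $(j/M,l/M)$. This gives the bound in (5). The support statements are immediate.

For (6), only $N/4\le M\le4N$ contribute. Expand
$$2Q(f,g)=fHg+gHf+af_x\Lambda^{-1}g+a(\Lambda^{-1}f)g_x.$$
The contributions of the first three terms obey the bound for $\mathcal R_N$. For the last, let $\theta=\Lambda^{-1}f$ and let $k_N$ be the kernel of $P_N$. The remaining error is
$$a\sum_M\int k_N(y)\big(S_{M/16}\theta(x-y)-S_N\theta(x)\big)\partial_xg_M(x-y)\,dy.$$
The bracket is $O\big((|y|+N^{-1})\sum_{L\le N}\|f_L\|_\infty\big)$, which proves (6). ∎

### The propagator

In §4 we add $\kappa\omega_{xx}$, $\kappa\ge0$, to the right side of (1). Elsewhere $\kappa=0$. Let $U(t,s)$ have symbol
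$$\exp\big(-(t-s)(|\xi|^\sigma+\kappa\xi^2+i\mu\operatorname{sgn}\xi)+(\rho(t)-\rho(s))\xi\big).$$
On periodic functions with spectrum in $N/2\le|k|\le2N$, the operators $U(t,s)$ and $U(t,s)P_\pm$ are convolutions with kernels satisfying
$$|\partial_y^j\mathcal K(y)|\lesssim_{j,n} e^{-c(t-s)N^\sigma}N^{1+j}\langle Ny\rangle^{-n}, \tag{7}$$
uniformly in $\kappa$ and $\mu$.

To see this, cut the symbol off smoothly to $N/4\le|\xi|\le4N$. If $\sigma>1$, also cut it off to $|\xi|^{\sigma-1}\ge(1+\beta)/2$, without changing it on $|\xi|\ge1$. Since $t^{1/\sigma}-s^{1/\sigma}\le(t-s)^{1/\sigma}$ for $\sigma>1$, every derivative of the symbol in the variable $\xi/N$ is $O(e^{-c(t-s)N^\sigma})$. The factor containing $\mu$ is constant on each half-line. This proves (7).

Since $e^{\rho D}$ is multiplicative, $\Omega=e^{\rho(t)D}\omega$ satisfies
$$\Omega=U(t,0)\omega_0+\mathcal T(\Omega,\Omega),\qquad \mathcal T(f,g)=\int_0^tU(t,s)Q(f,g)(s)\,ds. \tag{8}$$
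For real $\omega$ we have $e^{\rho\Lambda}\omega_N=2\operatorname{Re}P_+\Omega_N$. Hence
$$\|\omega\|_{\mathcal A}\le\|e^{\rho\Lambda}\omega\|_{\mathcal A}\lesssim\|\Omega\|_{\mathcal A},$$
and for (2) it suffices to bound $\|\Omega\|_{\mathcal A}$. We often use $\langle tN^\sigma\rangle\le\langle(t-s)N^\sigma\rangle\langle sN^\sigma\rangle$.

## 3. The cases $a=0$ and $\sigma>1$

We define a Banach space $\mathcal X$ of mean-zero functions with time-continuous Fourier coefficients, and prove
$$\|U(\cdot,0)\omega_0\|_{\mathcal X}\lesssim\|\omega_0\|_E,\qquad \|\mathcal T(f,g)\|_{\mathcal X}\lesssim\|f\|_{\mathcal X}\|g\|_{\mathcal X}. \tag{9}$$
The contraction principle with $\rho=0$ then gives a real solution $\omega$, with uniqueness and Lipschitz dependence. For general $\rho$, the Picard iterates of (8) are $e^{\rho D}$ applied to those for $\rho=0$. So the fixed point is $e^{\rho D}\omega$, which gives (2).

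In both cases, (6) implies
$$|P_N\Pi(f,g)|\lesssim\|f\|_{\mathcal A}N^\sigma[g]_N,$$
because $\sum_{L\le N}L^{\sigma-1}\lesssim N^{\sigma-1}$ when $\sigma>1$.

**The case $a=0$.** Take $\|\cdot\|_{\mathcal X}=\|\cdot\|_{\mathcal A}$. Only $M\approx N$ contribute to $P_NF$. Thus
$$|P_NQ(f,g)|\lesssim N^{2\sigma}\langle sN^\sigma\rangle^{-m}\|f\|_{\mathcal A}\|g\|_{\mathcal A},$$
and (9) follows from (7).

**The case $a\ne0$, $\sigma>1$.** Put $\alpha=(\sigma-1)/2$. For $0\le v\in L^2(\mathbb T)$ let
$$I_Nv=\sum_{L\le N}L^{-\alpha}\phi_L*v.$$
The formula for $\phi_L$, together with $\hat\phi_L(k)=e^{-|k|/L}$, gives
$$I_Nv\le I_{2N}v\lesssim I_Nv,\qquad I_Nv(x-y)\lesssim\langle Ny\rangle^2I_Nv(x),\qquad \|I_\infty v\|_{H^\alpha}\lesssim\|v\|_2. \tag{10}$$
In particular, convolution with $\Phi_N$ is uniformly bounded on $L^2(\mathbb T,(I_Nv)^2dx)$. Define
$$f_N^*(x)=\sup_t\langle tN^\sigma\rangle^m|f_N(t,x)|,$$
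$$\|f\|_{\mathcal X}=\|f\|_{\mathcal A}+\sup_{v\ge0,\ \|v\|_2\le1}\Big(\sum_NN^{-1-\sigma}\|f_N^*\,I_Nv\|_2^2\Big)^{1/2}.$$

*Linear estimate.* Let $\|\omega_0\|_E=1$ and $g=\Lambda^{-(1+\sigma)/2}\omega_0$. By (7),
$$(U\omega_0)_N^*\lesssim N^{(1+\sigma)/2}\Phi_N*|g_N|.$$
By (10), it suffices to prove
$$\|g_N\|_\infty\lesssim N^\alpha,\qquad \sum_N\|\psi g_N\|_2^2\lesssim\|\psi\|_{H^\alpha}^2.$$
Testing the definition of $E$ with bumps of width $1/N$ gives $\Phi_N*|g|^2\lesssim N^{2\alpha}$. This proves the first bound.

The second is clear for $\alpha>1/2$, since then $H^\alpha\subset L^\infty$. For $\alpha\le1/2$, Cauchy–Schwarz gives
$$|\psi g_N-P_N(\psi g)|^2(x)\lesssim N^{2\alpha}\int\Phi_N(y)|\psi(x)-\psi(x-y)|^2dy.$$
Integrating and summing, the right side contributes at most a constant times
$$\sum_k|\hat\psi(k)|^2\sum_NN^{2\alpha}\min(1,k^2/N^2)\lesssim\|\psi\|_{H^\alpha}^2.$$
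Finally, $\sum_N\|P_N(\psi g)\|_2^2\le\|\psi g\|_2^2\le\|\psi\|^2_{H^\alpha}$.

*Bilinear estimate.* Let $\|f\|_{\mathcal X}=\|g\|_{\mathcal X}=1$. Put
$$f_N^\sharp=\Phi_N*\sum_{N/8\le M\le8N}f_M^*,\qquad G_N=\sum_{M\ge N/32}M^{-1-\sigma}f_M^\sharp g_M^\sharp.$$
Lemma 3, (7) and integration in time give
$$\mathcal T(f,g)_N^*\lesssim f_N^\sharp+g_N^\sharp+N\,\Phi_N*G_N.$$
The first two terms are controlled by (10). For the third, Cauchy–Schwarz and (10) give, for $v,v'\ge0$,
$$\sum_MM^{-1-\sigma}\int_{\mathbb T} f_M^\sharp g_M^\sharp\,(I_{32M}v)(I_{32M}v')\lesssim\|v\|_2\|v'\|_2. \tag{11}$$

Take $v=v'=N^{1/2}1_B$, where $B$ is an arc of length $1/N$. Then $I_Nv\gtrsim N^{1/2-\alpha}$ on $B$, so $N\int_BG_N\lesssim N^{2\alpha}$. Hence $N\Phi_N*G_N\lesssim N^\sigma$, which is the $\mathcal A$ bound.

For the other part of the norm we use duality. Let $h_N\ge0$ with $\sum_N\|h_N\|_2^2\le1$. Put $v'=\sup_Nh_N$, so that $\|v'\|_2\le1$. By (10),
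$$\sum_NN^{-\alpha}\int_{\mathbb T}(\Phi_N*G_N)(I_Nv)h_N\lesssim\sum_N\int_{\mathbb T} G_N\,(I_Nv)\,N^{-\alpha}\phi_N*v'.$$
Insert the definition of $G_N$ and sum first over $N\le32M$. The result is bounded by the left side of (11). This proves (9). ∎

## 4. Existence for $a\ne0$, $\sigma\le1$

Here the transport term cannot be treated as a perturbation. We prove uniform estimates for the equation with viscosity $\kappa>0$ and trigonometric polynomial data.

Consider the norms $\|\omega(t)\|_{(p)}=\sum_k|k|^pe^{\rho(t)|k|}|\hat\omega(t,k)|$, $p\ge0$. Since $|q|\lesssim|j+l|$, we have
$$\|Q(\omega,\omega)\|_{(p-1)}\lesssim_p\|\omega\|_{(0)}\|\omega\|_{(p)}.$$
The viscous semigroup gains one derivative at cost $(\kappa(t-s))^{-1/2}$. Picard iteration therefore gives a real solution, continuous in all these norms, which persists while $\|\omega\|_{(0)}$ stays bounded.

Let $[0,T]$ be an interval of existence, and let $A=\|\Omega\|_{\mathcal A}$, computed on $[0,T]$.

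**Proposition 4.** If $\|\omega_0\|_E$ is small, then $A\lesssim\|\omega_0\|_E$. If also $\sigma=1$ and $T\le1$, then
$$\int_0^T\|\omega\|_{H^{-1/2}}^2dt\lesssim\sum_N\min(1,TN)N^{-2}\|P_N\omega_0\|_2^2. \tag{12}$$
The smallness threshold and the constants are independent of $\kappa,\mu,T$.

The proof is a continuity argument in $T$, so we may assume that $A$ is small.

### 4.1. Following the flow

Put $\Theta=\Lambda^{-1}\Omega$ and $b=-a\operatorname{Re}\Theta$. Let $X_N(t,x)$ be the flow of $S_Nb$, with $X_N(0,x)=x$, and let $X_\infty$ be the flow of $b$. Summing blocks gives
$$\|\partial_xS_Nb\|_\infty\lesssim\sum_{L\le N}\|\Omega_L\|_\infty\lesssim AN^\sigma\langle tN^\sigma\rangle^{-1}. \tag{13}$$

If $\sigma<1$, then $\operatorname{Im}\Theta=0$. If $\sigma=1$, then $2i\operatorname{Im}\Theta=(1-e^{-2\beta tD})\Theta$. So $\|\operatorname{Im}\Theta_L\|_\infty\lesssim AtL$ for $tL\le1$, while $\|\Theta_L\|_\infty\lesssim A(tL)^{-m}$ for $tL>1$. Hence $\|S_N\operatorname{Im}\Theta\|_\infty\lesssim A$.

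Fix $x$ and write $\xi(s)=X_N(s,x)$. By Lemma 3, the $s$-derivative of $[U(t,s)\Omega_N(s)](\xi(s))$ equals
$$\Big[U(t,s)\Big(\partial_xP_NF+\big(S_Nb(s,\xi(s))-S_Nb+iaS_N\operatorname{Im}\Theta\big)\partial_x\Omega_N+\mathcal R_N\Big)\Big](\xi(s)),$$
where $F=F(\Omega,\Omega)$. The sum of the terms after $\partial_xP_NF$ has spectrum in $N/2\le|k|\le2N$. At the point $\xi(s)-y$, this sum is $O(AN^\sigma\langle Ny\rangle[\Omega]_N)$. By (7),
$$\Omega_N(t,X_N(t,x))=V_N+W_N+Z_N, \tag{14}$$
where
$$\begin{aligned}|V_N|&\lesssim e^{-ctN^\sigma}(\Phi_N*|P_N\omega_0|)(x),\\ |W_N|&\lesssim AN^\sigma\int_0^te^{-c(t-s)N^\sigma}[\Omega]_N(s,X_N(s,x))\,ds,\\ Z_N&=\int_0^t[U(t,s)\partial_xP_NF(s)](X_N(s,x))\,ds.\end{aligned}$$
In particular,
$$|V_N|+|W_N|\lesssim(\|\omega_0\|_E+A^2)N^\sigma\langle tN^\sigma\rangle^{-m}. \tag{15}$$

If $\sigma<1$, then (5) gives
$$\langle tN^\sigma\rangle^m|Z_N|\lesssim A^2N\sum_{M\ge N/32}M^{2\sigma-1}\int_0^\infty\langle sM^\sigma\rangle^{-m}ds\lesssim A^2N^\sigma.$$
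Thus $A\lesssim\|\omega_0\|_E+A^2$, which proves Proposition 4 for $\sigma<1$.

### 4.2. The case $\sigma=1$

The last sum now diverges logarithmically. To replace it, set $T_K=\min(T,1/K)$ and
$$\mathcal F=\sum_NN^{-1}\Phi_N*|\Omega_N|^2,\qquad \mathcal I_K=\sup_z\int_0^{T_K}(\phi_K*\mathcal F(t))(X_K(t,z))\,dt,$$
$$\mathcal N^2=A^2+\sup_K\mathcal I_K.$$
Then $|F|\lesssim\sum_NN^{-1}[\Omega]_N^2\lesssim\mathcal F$. Since $\Omega$ is smooth, $\mathcal N$ is continuous in $T$, and it is $O(\|\omega_0\|_E)$ at $T=0$.

**Step 1: the supremum bound.** In $Z_N$, the times $s\le1/N$ contribute $O(Ne^{-ctN}\mathcal I_N)$. For $s>1/N$, argue as above, using
$$\sum_{M\ge N/32}M\int_{1/N}^\infty\langle sM\rangle^{-m}ds\lesssim1.$$
This gives
$$|Z_N|\lesssim\mathcal N^2N\langle tN\rangle^{-m},\qquad A\lesssim\|\omega_0\|_E+\mathcal N^2. \tag{16}$$
The same bound holds for $Z_N^\pm$, defined by inserting $P_\pm$ before $F$.

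**Step 2: comparison of flows.** Let $J_N=\partial_xX_N$. By (13) and the smallness of $A$,
$$\frac{J_N(t,x)}{J_N(s,x)}\le\frac{\langle tN\rangle}{\langle sN\rangle}\le\langle(t-s)N\rangle\qquad(s\le t). \tag{17}$$
For $K\le N\le\infty$ and $s\le T_K$,
$$\int_0^s\|(S_N-S_K)b\|_\infty\,ds'\lesssim A\sum_{M>K}\min(s,M^{-1})\lesssim A(s/K)^{1/2}.$$
Gronwall's inequality and (13) now give
$$K\big|X_N(s,x)-X_K(s,z)-(x-z)\big|\le\tfrac12(sK)^{1/2}\langle K(x-z)\rangle. \tag{18}$$
In particular, $\phi_K(X_N(s,x)-X_K(s,z))\approx\phi_K(x-z)$.

For fixed $K$ and $z$, define
$$\|h\|_*^2=\sum_{N\ge K}N^{-1}\int_0^{T_K}\!\!\int_{\mathbb R}\phi_K(x-z)|h_N(t,x)|^2J_N(t,x)\,dx\,dt$$
for a sequence $h=(h_N)$. The blocks $N<K$ contribute $O(A^2)$ to $\mathcal I_K$. For the others, change variables by $X_N$ and use (14). We get
$$\mathcal I_K\lesssim A^21_{K>1}+\sup_z\big(\|V\|_*^2+\|W\|_*^2+\|Z\|_*^2\big). \tag{19}$$

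**Step 3: the terms $V$ and $W$.** By (17),
$$\|V\|_*^2\lesssim\sum_{N\ge K}\min(1,TN)N^{-2}(\phi_K*|P_N\omega_0|^2)(z)\lesssim\|\omega_0\|_E^2. \tag{20}$$
The last inequality is the classical Carleson estimate [12, Ch. IV]: for $\psi\in C_c^\infty(\mathbb R\setminus0)$ and an interval $B$ of length $1/K$,
$$\sum_{N\ge K}\int_B|\psi(D/N)g|^2\lesssim|B|\,\|g\|_{BMO}^2.$$

By Cauchy–Schwarz and (17),
$$|W_N|^2J_N(t,x)\lesssim A^2N\int_0^te^{-c(t-s)N/2}[\Omega]_N^2(s,X_N(s,x))J_N(s,x)\,ds.$$
Integrate in $t$ and undo the change of variables at time $s$. This gives $\|W\|_*^2\lesssim A^2\mathcal I_K$.

**Step 4: straightening $Z$.** We claim that
$$\|Z\|_*^2\lesssim\mathcal N^2\mathcal I_K. \tag{21}$$
We treat $Z^+$; the argument for $Z^-$ is the same. Put
$$\tilde F(s,x)=e^{i\mu s}F(s,X_\infty(s,x))\,\partial_xX_\infty(s,x),\qquad h_N=\int_0^{T_N}\tilde F(s)\,ds.$$
By (18), for every $N$ and $x$,
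$$\int_0^{T_N}(\phi_N*|\tilde F(s)|)(x)\,ds\lesssim\mathcal I_N\le\mathcal N^2. \tag{22}$$

For $\tau\ge0$, let $\Gamma_N(\tau,\cdot)$ be the kernel of $\partial_xP_NP_+e^{-\tau((1-\beta)D+\kappa D^2)}$. Set $\Gamma_N=0$ for $\tau<0$. Then
$$e^{i\mu t}Z_N^+(t,x)=\int_0^T\!\!\int\Gamma_N\big(t-s,X_N(s,x)-X_\infty(s,x')\big)\tilde F(s,x')\,dx'ds.$$
With $\lambda=N+\kappa N^2$, the proof of (7) gives, for $\tau>0$,
$$|\Gamma_N|+N^{-1}|\partial_y\Gamma_N|+\lambda^{-1}|\partial_\tau\Gamma_N|\lesssim Ne^{-c\lambda\tau}\Phi_N(y).$$
So $\Gamma_N(\cdot,y)$ has total variation $O(N\Phi_N(y))$ on $\mathbb R$. Combining this with (18) and the mean value theorem, we get for $s\le T_N$
$$\int_0^\infty\big|\Gamma_N\big(t-s,X_N(s,x)-X_\infty(s,x')\big)-\Gamma_N(t,x-x')\big|\,dt\lesssim(sN)^{1/2}\phi_N(x-x'). \tag{23}$$

Write $e^{i\mu t}Z_N^+=Z_N^0+\mathcal E_N$, where $Z_N^0=\Gamma_N(t)*h_N$. By (16) and (22), $|\mathcal E_N|\lesssim\mathcal N^2N\langle tN\rangle^{-2}$. Therefore
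$$\|\mathcal E\|_*^2\lesssim\mathcal N^2\sum_{N\ge K}\int_0^{T_K}\!\!\int\phi_K(x-z)\,|\mathcal E_N|\,\langle tN\rangle^{-2}J_N\,dx\,dt.$$
Split $\mathcal E_N$ according to the integration time $s$.

For $s\le T_N$, use (23) and $\langle tN\rangle^{-2}J_N\le1$. The contribution to the last sum is at most a constant times
$$\sum_{N\ge K}\int_0^{T_N}(sN)^{1/2}(\phi_K*|\tilde F(s)|)(z)\,ds\lesssim\mathcal I_K.$$

For $1/N<s<t$, only $Z_N^+$ is present. Use (7) and $\langle tN\rangle^{-2}J_N(t,x)\le\langle sN\rangle^{-2}J_N(s,x)$, and change variables at time $s$. The contribution is at most a constant times
$$\int_0^{T_K}\sum_{N>1/s}(sN)^{-2}\,(\phi_K*\mathcal F(s))(X_K(s,z))\,ds\lesssim\mathcal I_K.$$
Thus $\|\mathcal E\|_*^2\lesssim\mathcal N^2\mathcal I_K$.

**Step 5: orthogonality.** We have $|Z_N^0|\lesssim Ne^{-ctN}\Phi_N*|P_Nh_N|$. So (21) follows if, for every interval $B$ of length $1/K$,
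$$\sum_{N\ge K}\int_B|P_Nh_N|^2\lesssim K^{-1}\mathcal N^2\mathcal I_K. \tag{24}$$

On $B$, kernel decay gives $|P_N(1_{\mathbb R\setminus3B}h_N)|\lesssim(K/N)\,\phi_N*|h_N|$. By (22),
$$\phi_N*|h_N|\lesssim\mathcal N^2,\qquad \int_B\phi_N*|h_N|\lesssim\mathcal I_K/K.$$
So this part satisfies (24).

For the remaining part, put $f=1_{3B}\tilde F$. The symbol of $P_N$ lies in $[0,1]$, so $\|P_Ng\|^2\le(P_Ng,g)$ in $L^2(\mathbb R)$. Telescoping gives
$$\sum_{K\le N\le N_1}\|P_N(1_{3B}h_N)\|_{L^2(\mathbb R)}^2\le2\int_0^{T_K}\!\!\int_0^s\big|\big((S_{n(s)}-S_{K/2})f(s'),f(s)\big)\big|\,ds'ds,$$
where $n(s)$ is the largest dyadic integer at most $\min(N_1,1/s)$. By (22),
$$\int_0^s|(S_{n(s)}-S_{K/2})f(s')|\,ds'\lesssim\mathcal N^2\ \text{ pointwise},\qquad \int_0^{T_K}\|f(s)\|_{L^1(\mathbb R)}\,ds\lesssim\mathcal I_K/K.$$
Letting $N_1\to\infty$ proves (24), and hence (21).

**Step 6: conclusion.** Estimates (16) and (19)–(21) give $\mathcal N\lesssim\|\omega_0\|_E+\mathcal N^2$. By continuity, $\mathcal N\lesssim\|\omega_0\|_E$.

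Now take $K=1$ in (19) and absorb the term $\mathcal N^2\mathcal I_1$. For $T\le1$ we have $\int_0^T\|\omega\|^2_{H^{-1/2}}\lesssim\mathcal I_1$, so the first inequality in (20) yields (12). ∎

### 4.3. Passage to the limit

Let $\omega^n$, for dyadic $n$, have data $S_n\omega_0$ and viscosity $1/n$. We have $\|S_n\omega_0\|_E\lesssim\|\omega_0\|_E$. Since $\|\omega^n\|_{(0)}\lesssim\sum_NN\|\Omega^n_N\|_\infty$, Proposition 4 shows that $\omega^n$ is global and satisfies (2) uniformly in $n$.

By (3),
$$|\partial_t\hat\omega^n(k)|\lesssim_{k,\mu}1+\|\omega^n\|_{H^{-1/2}}^2.$$
The integral of the right side over $[0,T]$ tends to $0$ with $T$, uniformly in $n$. For $\sigma=1$ this follows from (12), because $\omega_0\in H^{-1}$. For $\sigma<1$, (2) bounds the integral by a constant times $T+\sum_NN^{\sigma-1}\min(1,TN^\sigma)$.

Each Fourier coefficient is therefore equicontinuous on $[0,\infty)$, and a subsequence converges coefficientwise, locally uniformly in time. By (2), it also converges in $C^2(\mathbb T)$, locally uniformly for $t>0$. The limit solves (1), attains $\omega_0$, and satisfies (2).

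## 5. Uniqueness for $a\ne0$, $\sigma\le1$

**Persistence of $B^r_{2,\infty}$.** If $\sigma<1$, every solution with finite $\mathcal A$ norm lies in $L^\infty_tB^r_{2,\infty}$ with $r=-\sigma$.

Let $\sigma=1$ and $\omega_0\in B^r_{2,\infty}$, $-1<r<0$. For a viscous approximation, put $\mathcal H=\sup_{N,\,t\le T}N^r\|\Omega_N(t)\|_2$. Take the $L^2(\mathbb T,J_Ndx)$ norm of (14). Using (5), (17) and $\int_0^T\|[\Omega]_M\|_\infty ds\lesssim A$, we get
$$\|\Omega_N(t)\|_2\lesssim\|P_N\omega_0\|_2+A\mathcal HN^{-r}+A\mathcal HN\sum_{M\ge N/32}M^{-1-r}.$$
For small $A$ this gives $\mathcal H\lesssim\|\omega_0\|_{B^r_{2,\infty}}$, and the bound passes to the limit.

It remains to prove uniqueness among solutions in $L_t^\infty B^r_{2,\infty}$ with $\|\omega\|_{\mathcal A}\le\eta$. The argument is modeled on Nagumo's criterion for ODEs.

**A rate at $t=0$.** Put $\vartheta=(1+r)/2$. Constants in this paragraph may depend on the solution and on $\mu$. Lemma 3 gives $\|\partial_t\omega_N\|_2\lesssim N^3+N\|F(\omega,\omega)\|_2$, and
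$$\int_0^t\|F(\omega,\omega)\|_2\,ds\lesssim\sum_MM^{-2\vartheta}\min(1,tM^\sigma)\lesssim t^\vartheta.$$
So $N^{-1}\|\omega_N(t)-P_N\omega_0\|_2\lesssim\min(N^{-2\vartheta},N^2t^\vartheta)$ for $t\le1$. Splitting the sum at $N=t^{-\vartheta/4}$ gives
$$\|\omega(t)-\omega_0\|_{H^{-1}}\lesssim t^{\vartheta^2/2}. \tag{25}$$

**The difference estimate.** Let $\omega,\omega'$ be two such solutions with the same data. Put
$$w=\omega-\omega',\qquad f=\omega+\omega',\qquad y=\sum_NN^{-2}\|w_N\|_2^2,\qquad \ell=\sum_N\|f_N\|_\infty\lesssim\eta/t.$$
Then $y\approx\|w\|_{H^{-1}}^2$, and
$$y'\le2\sum_NN^{-2}(P_NQ(f,w),w_N).$$
Each of the three terms in (4) contributes $O(\ell y)$:

- For $\partial_xF(f,w)$, (5) gives $\|F(f,w)\|_2\lesssim\ell y^{1/2}$.
- For $\Pi(f,w)$, (6) and integration by parts give $|(P_N\Pi(f,w),w_N)|\lesssim\ell\,\|[w]_N\|_2\|w_N\|_2$.
- For $\Pi(w,f)$, Bernstein's inequality gives $\|Q(S_{M/16}w,f_M)\|_2\lesssim M\|f_M\|_\infty y^{1/2}$, and only $M\approx N$ contribute.

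Thus $y'\le C_0\eta\,y/t$, with $C_0$ independent of the solutions and of $\mu$. By (25), for small $s$,
$$y(t)\le(t/s)^{C_0\eta}y(s)\lesssim(t/s)^{C_0\eta}s^{\vartheta^2}.$$
If $C_0\eta<\vartheta^2$, letting $s\to0$ gives $w=0$. This completes the proof of Theorem 1. ∎

## 6. The Wiener and pseudomeasure scales

### 6.1. The inclusions in $E$

Clearly $Y^r\subset B^r_{\infty,1}$ and $PM^r\subset\mathcal C^{r-1}$. This covers $a=0$ and $\sigma<1$. Otherwise put $g=\Lambda^{-(1+\sigma)/2}\omega_0$.

Let $\sigma=1$. Data in $Y^{-1}$ give bounded $g$. Data in $PM^0$ give $\|\partial_xS_Kg\|_\infty\lesssim K$ and $\|g-S_Kg\|_2^2\lesssim1/K$. So $g\in BMO$ in both cases.

Let $\sigma>1$ and $\alpha=(\sigma-1)/2$. Sobolev embedding gives, for large finite $p$,
$$\|\omega_0\|_E\lesssim\|g\|_p\lesssim\|g\|_{B^0_{\infty,2}}.$$
For the listed $PM^r$ data, $|\hat g(k)|\lesssim|k|^{\gamma-1}$ for some $0<\gamma<1/2$ with $\gamma\le\alpha$. Replacing the Fourier coefficients of $g$ and $\psi$ by majorants does not decrease $\|g\psi\|_2$. Moreover, $\sum_{k\ne0}|k|^{\gamma-1}e^{ikx}=O(|x|^{-\gamma})$ on $[-\pi,\pi]$. Hardy's inequality $\||x|^{-\gamma}\psi\|_2\lesssim\|\psi\|_{H^\gamma}$ now gives $\omega_0\in E$.

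### 6.2. Well-posedness

Put
$$f^\natural(k)=\sup_t|\hat f(t,k)|+|k|^\sigma\int_0^\infty|\hat f(t,k)|\,dt.$$
We measure $|k|^rf^\natural(k)$ in $\ell^1$ for $Y^r$, and in $\ell^\infty$ for $PM^r$. These are the solution spaces used in [1]. The linear estimate is immediate, and
$$\mathcal T(f,g)^\natural(k)\lesssim\sum_{j+l=k}\frac{|q(j,l)|}{\max(|j|,|l|)^\sigma}f^\natural(j)g^\natural(l).$$
By symmetry assume $|j|\le|l|$, and let
$$\Xi=|k|^r|j|^{-r}|l|^{-r-\sigma}|q(j,l)|.$$
The contraction principle applies in $Y^r$ if $\sup\Xi<\infty$. It applies in $PM^r$ if $\sup_k\sum_{j+l=k}\Xi<\infty$.

If $a=0$, only $|j|\le|k|\approx|l|$ occurs, and $\Xi\lesssim|k|^{-\sigma}|j|^{-r}$. The two conditions hold for $r\ge-\sigma$ and $r\ge1-\sigma$, respectively.

If $a\ne0$, then (3) gives
$$\Xi\lesssim\begin{cases}|k|^{1-\sigma}|j|^{-1-r},&|l|\le2|k|,\\ |k|^{1+r}|l|^{-1-\sigma-2r},&|l|>2|k|.\end{cases}$$
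This is bounded when $\sigma\ge1$ and $r\ge-(1+\sigma)/2$. Its sums are bounded when $\sigma>1$, $r\ge1-\sigma$ and $r>-\sigma/2$, and also when $\sigma=1$ and $r>0$.

### 6.3. Nonexistence for $a=0$

Let $\mu=0$ and $z_k=-i\hat\omega(k)$ for $k\ge1$. Any solution satisfies the triangular system
$$z_k'+k^\sigma z_k=\sum_{j=1}^{k-1}z_jz_{k-j}.$$
If all $z_k(0)\ge0$, then all $z_k(t)\ge0$. Fix $n$ and put
$$c_j=\sum_{2^jn\le k\le2^{j+1}n}z_k,\qquad \lambda_j=(2^{j+1}n)^\sigma,\qquad t_j=\sum_{i=1}^j\lambda_i^{-1}.$$
Then $t_\infty\approx n^{-\sigma}$, $c_0'\ge-\lambda_0c_0$, and $c_{j+1}'\ge-\lambda_{j+1}c_{j+1}+c_j^2$.

Define $y_j=(e\lambda_{j+2})^{-1}\min_{[t_j,t_\infty]}c_j$. Integrating over intervals of length $1/\lambda_{j+1}$ gives
$$y_{j+1}\ge y_j^2,\qquad y_0\gtrsim n^{-\sigma}c_0(0).$$
If $y_0\ge2$, then $c_j(t_\infty)\ge2^{2^j}$, which is impossible for the coefficients of a distribution.

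So no local solution exists when
$$\limsup_{n\to\infty}n^{-\sigma}\sum_{n\le k\le2n}z_k(0)=\infty.$$
For $PM^r$ with $r<1-\sigma$, take $z_k(0)=\delta k^{-r}$. For $Y^r$ and $\mathcal C^r$ with $r<-\sigma$, take $z_N(0)=\delta N^\sigma\log N$ at dyadic $N$, and zero elsewhere. Here $\delta>0$ is arbitrary.

### 6.4. Ill-posedness for $a\ne0$

Take $\mu=\rho=0$ and put $\omega^{\rm lin}=e^{-t\Lambda^\sigma}\omega_0$. For smooth data, our fixed points are the usual smooth solutions. Indeed, the latter lie in the uniqueness ball on a short time interval.

Let $\sigma>1$ and put $d_N(f)=N^{-(1+\sigma)/2}\|f_N^*\|_2$. Taking $v$ constant in the definition of $\mathcal X$ gives $\|d(f)\|_{\ell^2}\lesssim\|f\|_{\mathcal X}$. By (3), Cauchy–Schwarz and Schur's test,
$$|\widehat{\mathcal T(f,g)}(t,k)|\lesssim|k|\sum_{L,M}\Big(\frac{\min(L,M)}{\max(L,M)}\Big)^{\frac{\sigma-1}2}d_L(f)d_M(g)\lesssim|k|\,\|f\|_{\mathcal X}\|g\|_{\mathcal X}.$$
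If $\|\omega_0\|_E\lesssim\delta$ with $\delta$ small, then $\|\omega-\omega^{\rm lin}\|_{\mathcal X}\lesssim\delta^2$ by (9). Hence the $k$-th coefficient of
$$\omega-\omega^{\rm lin}-\mathcal T(\omega^{\rm lin},\omega^{\rm lin})$$
is $O(|k|\delta^3)$. For $\sigma=1$, the same follows from §6.2 if $\|\omega_0\|_{Y^{-1}}\lesssim\delta$.

Fix $k\ge1$. Let $\mathcal J$ be a finite set of integers $j\ge4k$ whose residues modulo $4k$ lie in $[0,k)$. For real $c_j$, take
$$\omega_0=2\sum_{j\in\mathcal J}c_j\big(\cos jx+\cos(j+k)x\big).$$
Up to order, the only pairs of its frequencies with sum $k$ are $(j+k,-j)$, $j\in\mathcal J$. By (3),
$$\widehat{Q(\omega^{\rm lin},\omega^{\rm lin})}(s,k)=iak\sum_{j\in\mathcal J}c_j^2\Big(\frac1j+\frac1{j+k}\Big)e^{-s(j^\sigma+(j+k)^\sigma)}.$$
Suppose that $\sum c_j^2j^{-1-\sigma}\approx\delta^2$, and that the data have norm $O(\delta)$ as above. Then, for small $\delta$,
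$$|\hat\omega(k^{-\sigma},k)|\gtrsim k\delta^2. \tag{26}$$

We apply this to three families. Let $\epsilon_p=\pm1$ be the Rudin–Shapiro signs, which satisfy $\sup_x|\sum_{0\le p<n}\epsilon_pe^{ipx}|\lesssim\sqrt n$ for all $n$ [13].

**(i)** Let $\sigma\ge1$, $k=1$, $\mathcal J=\{4n\}$ and $c_{4n}=\delta n^{(1+\sigma)/2}$, with $\delta$ small and fixed. The data are $O(\delta)$ in $Y^{-(1+\sigma)/2}$. They tend to $0$ in $Y^r$ for every $r<-(1+\sigma)/2$. By (26), $|\hat\omega(1,1)|\gtrsim\delta^2$ for all $n$.

**(ii)** Let $\sigma>1$ and $k=1$, with $\delta$ small and fixed. Take
$$c_{4p}=\delta n^{-1/2}\epsilon_p2^{h\sigma/2}\qquad\text{for } 2^h\le p<2^{h+1},\quad n\le h<2n.$$
Each of the $n$ dyadic pieces has supremum $O(\delta n^{-1/2}2^{h(1+\sigma)/2})$. So the data are $O(\delta)$ in $B^{-(1+\sigma)/2}_{\infty,2}\subset E$. They tend to $0$ in $PM^r$ for $r\le-\sigma/2$, and in $B^{-(1+\sigma)/2}_{\infty,q}$ for $q>2$. Again $|\hat\omega(1,1)|\gtrsim\delta^2$.

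**(iii)** Let $\sigma>1$ and $-\sigma/2<r<1-\sigma$. Take
$$\mathcal J=[4k,5k)\cap\mathbb Z,\qquad c_j=\delta\epsilon_jk^{\sigma/2},\qquad \delta=\frac{k^{-r-\sigma/2}}{\log k},$$
and let $k\to\infty$. Then $\|\omega_0\|_E\lesssim\delta\to0$ and $\|\omega_0\|_{PM^r}\lesssim1/\log k\to0$. By (26),
$$\|\omega(k^{-\sigma})\|_{PM^r}\gtrsim\frac{k^{1-\sigma-r}}{\log^2k}\to\infty.$$

These families cover all remaining exponents, and Theorem 2 follows. ∎

**Remark.** The restriction $\beta<1$ cannot be dropped when $\sigma=1$. For $a=\mu=0$ and small $\delta>0$,
$$\omega=-2\operatorname{Im}\frac{\delta e^{ix-t}}{1-\delta te^{ix-t}}$$
solves (1). Its radius of analyticity is $t-\log(\delta t)$, which is less than $t$ for $t>1/\delta$. So the lower bound $\nu t^{1/\sigma}$ in [1, Theorem 13] must be restricted to $\sigma>1$.
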